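\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Reg}{\mathrm{Reg}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{Sharp Partial Identification of Dose--Response Curves\\ under the Rosenbaum and Marginal Sensitivity Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dalal and Tchetgen Tchetgen (2025) extended the Rosenbaum and Marginal sensitivity models to continuous exposures, and bounded the dose--response curve by treating one pair of exposure levels at a time. Both models constrain all pairs at once, and we show that the pairwise bounds are in general not attainable. We obtain the sharp bounds under both models, for every sensitivity function in their admissible class and every outcome distribution with a finite mean. Under the Marginal model the answer has a closed form. Under the Rosenbaum model it is the value of an explicit problem with one scalar control. The pairwise interval can be wider than the sharp one by a factor of up to $4/3$ in the first model, and by an arbitrarily large factor in the second. For arbitrary sensitivity functions we characterize the identified set exactly, and prove that computing the sharp Rosenbaum bound is NP-hard. We also give debiased estimators of the sharp bounds, with $L^2$ rates.
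\end{abstract}

\section{Introduction}

A causal conclusion drawn from observational data usually rests on the absence of unmeasured confounding. Sensitivity analysis replaces this assumption by a limit on the strength of confounding, and reports a range of values for the estimand. The range is \emph{sharp} if each of its values arises from a full-data law that obeys the limit and reproduces the observed data. A range that is not sharp may cast doubt on a finding that no permitted confounder could overturn.

For binary exposures the question is settled in the two standard models. \citet{yad} treated the model of \citet{ros}, and \citet{dg} and \citet{dgk} treated the Marginal model of \citet{tan}. For continuous exposures, sharp bounds are known \citep{fra,bai} in the density-ratio model of \citet{jes}, which does not link the odds of different exposure levels.

\citet{dt}, henceforth DT, introduced continuous versions of the Rosenbaum and Marginal models, in which a sensitivity function limits the odds ratio at every pair of exposure levels. Their Theorems 1 and 2 bound $\E[Y(t)\mid T=s,X]$ using the constraint on the pair $(t,s)$, and these bounds are then averaged over $s$. To our knowledge they are the best available dose--response bounds in these models. \citet{zade} bounds the average derivative effect in a case of the same Marginal model, and remarks that the simultaneous constraints make it difficult to construct an attaining law. \citet{zlip} obtains sharp bounds under a different assumption, Lipschitz continuity of conditional means, by passing through intermediate exposure levels.

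Our analysis of the Marginal model borrows from differential privacy. By Bayes' rule, the model says that the law of the confounder given the exposure is a metrically private mechanism in the sense of \citet{cha}. \citet{gu} found the stochastically dominant private mechanism on a line graph with finitely many outputs. This is the mathematical content of our Theorem~\ref{thm:mar} for equally spaced levels and a finitely valued outcome. It is also known that iterating the pure privacy constraint over small steps leads to the Laplace distribution \citep{drs,ad}. We know of no corresponding precedent for our solution of the Rosenbaum model, where a dominant family generally does not exist.

\subsection{Our Contributions}
\begin{enumerate}[label=(\roman*)]
\item We characterize the identified set in both models for arbitrary sensitivity functions (Theorem~\ref{thm:exact}).
\item We give the sharp Marginal bound in closed form, for the whole class $\F$ of sensitivity functions proposed by DT and for norm-based sensitivity functions of multivariate exposures (Theorem~\ref{thm:mar}).
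\item We give the sharp Rosenbaum bound for the whole class $\F$, together with a confounder that attains it (Theorem~\ref{thm:ros}).
\item We show that this solution has no efficiently computable extension to all sensitivity functions unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:hard}).
\item We construct debiased estimators of the sharp bounds (Theorem~\ref{thm:rate}).
\item We prove that the improvement over DT is strict for continuous exposures and outcomes, and determine how large it can be (Theorem~\ref{thm:gap}).
\end{enumerate}
Section~\ref{sec:setup} fixes the models, and Section~\ref{sec:id} contains the identification results. Sections~\ref{sec:po} and~\ref{sec:est} concern estimation. Section~\ref{sec:cmp} compares the pairwise and sharp bounds. Proofs are in the appendices.

\section{Problem Setup}\label{sec:setup}

\textbf{Glossary.} We observe covariates $X$, an exposure $T$ in a Borel set $\T\subseteq\R^d$, and a real outcome $Y$. We write $f(s\mid x)$ for the density of $T$ given $X=x$ with respect to a base measure $\lambda$, and $F(\cdot\mid s,x)$ and $Q(\cdot\mid s,x)$ for the conditional distribution and quantile functions of $Y$. Versions of these are fixed for every $(s,x)$. When the target level $t$ and the stratum $x$ are understood, we abbreviate
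\[
F=F(\cdot\mid t,x),\quad Q=Q(\cdot\mid t,x),\quad G(v)=\int_0^vQ(u)\,du,\quad \bar y=G(1),\quad \pi(ds)=f(s\mid x)\lambda(ds).
\]

\begin{assumption}\label{as:basic}
The potential outcomes satisfy $Y=Y(T)$. There is a variable $U$, with values in a standard Borel space, such that $\{Y(s)\}_{s\in\T}$ is independent of $T$ given $(U,X)$. The densities $f(s\mid x)$ and $f(s\mid u,x)$ are positive and jointly measurable.
\end{assumption}

Put $\ell_s(u)=f(s\mid u,x)/f(s\mid x)$. By Bayes' rule, a full-data law reproduces the observed data when, for all $s,x,y$,
\begin{equation}\label{eq:compat}
\E[\ell_s(U)\1\{Y(s)\le y\}\mid X=x]=F(y\mid s,x).
\end{equation}
We call a law \emph{compatible} if it has the observed distribution of $X$ and satisfies Assumption~\ref{as:basic} and \eqref{eq:compat}. A \emph{sensitivity function} is a symmetric measurable map $\T^2\to[1,\infty)$ that equals $1$ on the diagonal. The two models of DT are as follows.

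\begin{assumption}[Rosenbaum model]
$\ell_s(u)\ell_{s'}(u')\le\Gamma_{s,s'}\,\ell_{s'}(u)\ell_s(u')$ for all $s,s',u,u'$.
\end{assumption}
\begin{assumption}[Marginal model]
$\ell_s(u)\le\Lambda_{s,s'}\,\ell_{s'}(u)$ for all $s,s',u$.
\end{assumption}

We write $\Omega$ for whichever of $\Gamma,\Lambda$ is in use. So that all means exist, we assume throughout that $\E[\Omega_{t,T}\{1+\int|y|\,dF(y\mid t,X)\}]<\infty$. The admissible class of DT is
\[
\F=\bigl\{\Omega_{s,s'}=\max(\Upsilon_s/\Upsilon_{s'},\Upsilon_{s'}/\Upsilon_s):\ \Upsilon:\T\to(0,\infty)\text{ measurable}\bigr\}.
\]
It contains $\exp(\gamma|s-s'|)$. For $\Omega\in\F$, the target level $t$ splits $\T$ into two \emph{sides}, $\T_+=\{s:\Upsilon_s\ge\Upsilon_t\}$ and $\T_-=\T\setminus\T_+$. Let $w=\Omega_{t,s}$ and $w'=\Omega_{t,s'}$. Then $\Omega_{s,s'}=\max(w/w',w'/w)$ if $s,s'$ lie on the same side, and $\Omega_{s,s'}=ww'$ otherwise.

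Let $r^\sharp(t)$ and $m^\sharp(t)$ be the infima of $\E[Y(t)]$ over compatible laws in the Rosenbaum and Marginal models. Upper bounds follow on replacing $Y$ by $-Y$. The lower bounds of DT are
\[
r(t)=\E[\theta_{\Gamma_{t,T}}(X,t)],\qquad m(t)=\E\Bigl[\int_0^1Q(u\mid t,X)\,dh_{\Lambda_{t,T}}(u)\Bigr].
\]
Here $h_w(u)=\min\{wu,1-(1-u)/w\}$, and $\theta_w$ is the expectile of $F$, that is, the solution of $\bar y-\theta=(w-1)\int(\theta-y)_+\,dF(y)$.

\section{Sharp identification of the potential outcome mean}\label{sec:id}

Call a measurable function $L:\T\times(0,1)\to(0,\infty)$ a \emph{feasible family} if $L_t\equiv1$, $\int_0^1L_s(u)\,du=1$ for all $s$, and $L$ satisfies the inequalities of the model in place of $\ell$. In either model this forces $\Omega_{t,s}^{-1}\le L_s\le\Omega_{t,s}$.

\begin{theorem}[Identified set for arbitrary sensitivity functions]\label{thm:exact}
In either model, the possible laws of $Y(t)$ given $X=x$ are exactly the laws of $Q(V)$, where $V$ has density $\int L_s\,\pi(ds)$ and $L$ is a feasible family. One may take $L_s(u)$ to depend on $u$ only through $Q(u)$. The identified set for $\E[Y(t)\mid X=x]$ is
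\begin{equation}\label{eq:set}
\Bigl\{\int_\T\int_0^1Q(u)L_s(u)\,du\,\pi(ds):\ L\text{ feasible}\Bigr\},
\end{equation}
which is an interval containing $\bar y$. Feasible families that depend measurably on $x$ are realized in all strata by a single compatible law.
\end{theorem}

The bounds of DT result from keeping only the constraints that involve $t$. We now solve the full problem.

For the Marginal model we consider two cases.
\begin{enumerate}[label=(\alph*)]
\item $\Lambda\in\F$. For $s\in\T_\pm$, let $\W_s$ be the closure of $\{1\}\cup\{\Lambda_{t,s'}:s'\in\T_\pm\}$.
\item $\log\Lambda$ is a metric in which each $s$ is joined to $t$ by a geodesic in $\T$. Let $\W_s=[1,\infty)$. An example is $\log\Lambda_{s,s'}=\|s-s'\|$, for any norm, on a convex set $\T$.
\end{enumerate}

\begin{theorem}[Sharp bound under the Marginal model]\label{thm:mar}
In case (a) or (b), put $w=\Lambda_{t,s}$ and
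\begin{equation}\label{eq:H}
H_s(u)=1-\frac1w\max_{z\in\W_s,\ z\le w}z(1-zu),\qquad 0\le u\le1.
\end{equation}
Every compatible law in the model satisfies $\P(Y(t)\le y\mid T=s,X=x)\le H_s(F(y))$. One such law attains equality for all $y,s,x$ simultaneously. Consequently
\[
m^\sharp(t)=\E\Bigl[\int_0^1Q(u\mid t,X)\,dH_T(u)\Bigr].
\]
If $\W_s\supseteq[1,w]$, then
\begin{equation}\label{eq:lap}
H_s(u)=\begin{cases}wu,&u\le 1/(2w),\\ 1-1/(4wu),&1/(2w)\le u\le1/2,\\ 1-(1-u)/w,&u\ge1/2.\end{cases}
\end{equation}
\end{theorem}

\begin{remark}\normalfont
Formula \eqref{eq:lap} applies in case (b), and in case (a) when $\T$ is connected and $\Upsilon$ is continuous. It equals $\Phi(\Phi^{-1}(u)+\log w)$, where $\Phi$ is the standard Laplace distribution function. For a binary exposure only $z\in\{1,w\}$ occur, and \eqref{eq:H} reduces to $h_w$.

For a uniform outcome on $[0,1]$, \eqref{eq:lap} gives the sharp lower bound $(2+\log w)/(4w)$ for $\E[Y(t)\mid T=s,X]$. The formula in Theorem 2 of DT gives the smaller value $1/(1+w)$. That formula is therefore a valid bound, but is not in general the infimum over the model, as stated there.
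\end{remark}

In the Rosenbaum model each expectile $\theta_w$ is attainable separately. The obstacle is that different values of $w$ call for different confounders. For a measurable function $v:(1,\infty)\to[0,1]$, define
\[
Z_v(w)=1+\int_1^wv(z)\,dz,\qquad
\mu_v(w)=\frac{\bar y+\int_1^wG(v(z))\,dz}{Z_v(w)},\qquad
\J_\pm(v)=\int_{\T_\pm}\mu_v(\Gamma_{t,s})\,\pi(ds).
\]

\begin{theorem}[Sharp bound under the Rosenbaum model]\label{thm:ros}
Let $\Gamma\in\F$. Each of $\J_+$ and $\J_-$ attains its minimum at a nonincreasing function, $v_+$ and $v_-$ respectively, and
\[
r^\sharp(t)=\E\bigl[\min_v\J_+(v)+\min_v\J_-(v)\bigr],
\]
where the expectation is over $X$. The bound is attained by the feasible family
\begin{equation}\label{eq:cap}
L_s(u)=\frac{\min\{\Gamma_{t,s},\tau_\pm(u)\}}{Z_{v_\pm}(\Gamma_{t,s})}\quad(s\in\T_\pm),\qquad \tau_\pm(u)=1+\int_1^\infty\1\{u<v_\pm(z)\}\,dz.
\end{equation}
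Every minimizer $v$ of $\J_\pm$ satisfies, for almost every $z$ at which the denominator below is positive,
\begin{equation}\label{eq:foc}
F(c(z)-)\le v(z)\le F(c(z)),\qquad
c(z)=\frac{\int_{\T_\pm}\1\{\Gamma_{t,s}\ge z\}\,(\mu_v/Z_v)(\Gamma_{t,s})\,\pi(ds)}{\int_{\T_\pm}\1\{\Gamma_{t,s}\ge z\}\,(1/Z_v)(\Gamma_{t,s})\,\pi(ds)}.
\end{equation}
\end{theorem}

\begin{remark}\normalfont
As the exposure moves away from $t$, the worst-case confounder keeps increasing the weight of outcomes below a threshold $c(z)$. The threshold is an average of the counterfactual means at all more distant exposures. With a single distant level, \eqref{eq:foc} is the expectile equation of \citet{yad}. With finitely many levels, the minimum can be found by dynamic programming, the state being the numerator and denominator of $\mu_v$. We assert \eqref{eq:foc} only as a necessary condition.
\end{remark}

In Theorems~\ref{thm:mar} and~\ref{thm:ros}, the identified set for $\E[Y(t)]$ is the whole closed interval between the lower and upper bounds. One would like a comparable solution for every sensitivity function. When $T$ and $Y$ take finitely many values, \eqref{eq:set} is a linear program in the Marginal model. The Rosenbaum model behaves differently.

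\begin{theorem}[Hardness for arbitrary $\Gamma$]\label{thm:hard}
Computing $r^\sharp(t)$ for an arbitrary sensitivity function $\Gamma$ on a finite set $\T$ is NP-hard. This holds with no covariates and a four-valued outcome. It holds even if all inputs are ratios of polynomially bounded integers and an inverse-polynomial additive error is allowed.
\end{theorem}

Replacing each level by an interval on which $\Gamma=1$ gives the same conclusion for a continuous exposure. \citet{zsh} found a related difficulty for worst-case $p$-values in matched studies, which they connect to signomial programming. Theorem~\ref{thm:hard} concerns the population bound and uses a direct reduction.

\section{Debiased pseudo-outcomes}\label{sec:po}

Both sharp bounds average a concave distortion of $F$, so one construction serves for both. It follows the pseudo-outcome scheme of \citet{ken} and DT. We work in the setting of Theorem~\ref{thm:mar} or~\ref{thm:ros} at every $t$, with $Y\in[0,1]$ and three independent samples $I_1,I_2,I_3$ of size $n$.

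\textbf{Step 1.} From $I_3$, estimate a conditional density $\hat f$ and a conditional distribution function $\hat F$ on $[0,1]$, with quantile function $\hat Q$. In the Marginal model let $\hat H_s=H_s$. In the Rosenbaum model, let $\hat v_\pm$ be nonincreasing minimizers of the plug-in objectives $\hat\J_\pm$, and let $\hat H_s$ be the primitive of the corresponding function \eqref{eq:cap}. Write $\hat L_s$ for the right derivative of $\hat H_s$, or the left derivative at $1$. With $\hat F=\hat F(\cdot\mid t,x)$, put
\[
\hat\vartheta_s(x,t)=\int_0^1\{1-\hat H_s(\hat F(z))\}\,dz,\qquad
\hat\chi_s(y;x,t)=\int_0^1\hat L_s(\hat F(z))\{\hat F(z)-\1(y\le z)\}\,dz.
\]

\textbf{Step 2.} Let $\tilde f(t)=n^{-1}\sum_{j\in I_2}\hat f(t\mid X_j)$. For $i\in I_1$, form
\[
\hat Y_i=\frac1n\sum_{j\in I_2}\hat\vartheta_{T_j}(X_j,T_i)+\frac{\tilde f(T_i)}{\hat f(T_i\mid X_i)}\int\hat\chi_s(Y_i;X_i,T_i)\,\hat f(s\mid X_i)\,\lambda(ds).
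\]

\textbf{Step 3.} Regress $\hat Y_i$ on a vector $\phi(T_i)$ of $J\ge2$ basis functions by least squares. Call the fitted curve $\hat a_J$.

\section{Estimation}\label{sec:est}

\begin{assumption}\label{as:est}
(i) $\Omega\le\bar\Omega<\infty$, and $p\le f,\hat f\le1/p$ for some $p>0$. (ii) The eigenvalues of $\Sigma=\E[\phi(T)\phi(T)^\top]$ are bounded away from zero, and $\sup_t\|\phi(t)\|^2\log J/n\to0$. (iii) One of the following holds.
\begin{itemize}
\item The model is Marginal and \eqref{eq:lap} applies for all $s,t$. We then set $e(x,t)^2=\int(\hat F-F)^2dy$.
\item Every $F(\cdot\mid t,x)$ has a density bounded by $\bar f$. We then set $e(x,t)=\sup_u|\hat Q(u)-Q(u)|$.
\end{itemize}
\end{assumption}

Norms of functions of $(x,t)$ are taken under the product of the laws of $X$ and $T$. Let $a^\sharp$ be $m^\sharp$ or $r^\sharp$, and let $E_J=\min_\beta\|a^\sharp-\beta^\top\phi\|_2$. In the Rosenbaum model put $\Reg(x,t)=\sum_\pm\{\J_\pm(\hat v_\pm)-\min\J_\pm\}$. In the Marginal model put $\Reg=0$.

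\begin{theorem}[$L^2$ rate]\label{thm:rate}
Under Assumption~\ref{as:est},
\[
\|\hat a_J-a^\sharp\|_2=O_P\Bigl(\sqrt{J/n}+E_J+\|e\|_4^2+\|e\|_4\|\hat f-f\|_4+\|\Reg\|_2\Bigr).
\]
\end{theorem}

The sharp Marginal bound thus has a guarantee of the form that DT prove for the pairwise bound. When \eqref{eq:lap} applies, no outcome density is needed. For the Rosenbaum bound it remains to control the regret. Define
\[
D_\pm(v,v')^2=\int_{\T_\pm}\int_1^{\Gamma_{t,s}}\{v(z)-v'(z)\}^2\,dz\,\pi(ds).
\]

\begin{proposition}\label{prop:reg}
Under Assumption~\ref{as:est}, $\|\Reg\|_2\lesssim\|e\|_4+\|\hat f-f\|_4$. Suppose also that, for some $\kappa>0$ and all $x,t,v$,
\begin{equation}\label{eq:growth}
\J_\pm(v)-\J_\pm(v_\pm)\ge\kappa D_\pm(v,v_\pm)^2.
\end{equation}
Then $\|\Reg\|_2\lesssim(\|e\|_4^2+\|\hat f-f\|_4^2)/\kappa$. With $\theta=\theta_{\bar\Omega}$, condition \eqref{eq:growth} holds if
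\[
\frac1{2\bar f}-\frac{(\bar\Omega-1)(\bar y-\theta)}{1+(\bar\Omega-1)F(\theta)}\ge\kappa\bar\Omega\quad\text{for all }x,t.
\]
\end{proposition}

For a uniform outcome, the last condition holds for some $\kappa>0$ whenever $\bar\Omega\le6.8$.

\section{Pairwise and sharp bounds: how large is the gap?}\label{sec:cmp}

Let $a_0(t)=\E[\int y\,dF(y\mid t,X)]$, the curve identified when there is no unmeasured confounding.

\begin{theorem}\label{thm:gap}
\begin{enumerate}[label=(\roman*)]
\item Let $T$ have a positive Lebesgue density on an interval $\T$ given $X$, and let $\Upsilon$ be continuous and strictly monotone. Suppose $F(\cdot\mid t,x)$ has a positive density on the convex hull of its support, for every $x$. Then $m(t)<m^\sharp(t)$ and $r(t)<r^\sharp(t)$.
\item Whenever $\log\Lambda$ satisfies the triangle inequality,
\[
a_0(t)-m^\sharp(t)\le a_0(t)-m(t)\le\tfrac43\{a_0(t)-m^\sharp(t)\}.
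\]
The constant $4/3$ is the best possible.
\item For every $R>e$ there is an example with $\T=[0,\log R]$, $\Gamma_{s,s'}=e^{|s-s'|}$ and $t=0$ in which
\[
\frac{\text{length of the pairwise Rosenbaum interval}}{\text{length of the sharp Rosenbaum interval}}\ge\frac{\log R-1}{4\sqrt{\log R}}.
\]
The ratio is also unbounded over examples with bounded outcomes.
\end{enumerate}
\end{theorem}

The joint constraints therefore remove at most a quarter of the Marginal interval, but they can remove almost all of the Rosenbaum interval.

\section{Conclusion}

We have determined the sharp bounds on the dose--response curve in both sensitivity models over the whole class $\F$, and shown that the unrestricted Rosenbaum problem is computationally hard. Two limitations remain. First, sharpness is pointwise in $t$. We do not claim that one law attains the bounds at several target levels, so differences of the bounds give valid but possibly conservative bounds on contrasts. Second, our estimation results are $L^2$ rates without a limit distribution, and the second-order rate in the Rosenbaum model uses condition \eqref{eq:growth}. The identification theorems need no such condition.

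\begin{thebibliography}{99}\small
\bibitem[Aliprantis and Border(2006)]{ab} C. Aliprantis and K. Border. \emph{Infinite Dimensional Analysis}, 3rd ed. Springer, 2006.
\bibitem[Awan and Dong(2022)]{ad} J. Awan and J. Dong. Log-concave and multivariate canonical noise distributions for differential privacy. \emph{NeurIPS}, 2022.
\bibitem[Baitairian et~al.(2024)]{bai} J.-B. Baitairian, B. Sebastien, R. Jreich, S. Katsahian and A. Guilloux. Sharp bounds for continuous-valued treatment effects with unobserved confounders. Preprint, 2024.
\bibitem[Chatzikokolakis et~al.(2013)]{cha} K. Chatzikokolakis, M. Andr\'es, N. Bordenabe and C. Palamidessi. Broadening the scope of differential privacy using metrics. \emph{PETS}, 2013.
\bibitem[Dalal and Tchetgen Tchetgen(2025)]{dt} A. Dalal and E. J. Tchetgen Tchetgen. Partial identification of causal effects for endogenous continuous treatments. arXiv:2508.13946, 2025.
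\bibitem[Dong et~al.(2022)]{drs} J. Dong, A. Roth and W. Su. Gaussian differential privacy. \emph{J. R. Stat. Soc. B}, 84, 2022.
\bibitem[Dorn and Guo(2023)]{dg} J. Dorn and K. Guo. Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. \emph{J. Amer. Statist. Assoc.}, 118, 2023.
\bibitem[Dorn et~al.(2025)]{dgk} J. Dorn, K. Guo and N. Kallus. Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding. \emph{J. Amer. Statist. Assoc.}, 2025.
\bibitem[Frauen et~al.(2023)]{fra} D. Frauen, V. Melnychuk and S. Feuerriegel. Sharp bounds for generalized causal sensitivity analysis. \emph{NeurIPS}, 2023.
\bibitem[Gu et~al.(2023)]{gu} Y. Gu, Z. Zhou, O. G\"unl\"u, R. D'Oliveira, P. Sadeghi, M. M\'edard and R. Schaefer. Generalized rainbow differential privacy. arXiv:2309.05871, 2023.
\bibitem[Jesson et~al.(2022)]{jes} A. Jesson et al. Scalable sensitivity and uncertainty analyses for causal-effect estimates of continuous-valued interventions. \emph{NeurIPS}, 2022.
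\bibitem[Karp(1972)]{karp} R. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}. Plenum, 1972.
\bibitem[Kennedy et~al.(2017)]{ken} E. Kennedy, Z. Ma, M. McHugh and D. Small. Non-parametric methods for doubly robust estimation of continuous treatment effects. \emph{J. R. Stat. Soc. B}, 79, 2017.
\bibitem[Rosenbaum(2002)]{ros} P. Rosenbaum. \emph{Observational Studies}, 2nd ed. Springer, 2002.
\bibitem[Tan(2006)]{tan} Z. Tan. A distributional approach for causal inference using propensity scores. \emph{J. Amer. Statist. Assoc.}, 101, 2006.
\bibitem[Tropp(2012)]{tropp} J. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12, 2012.
\bibitem[Yadlowsky et~al.(2022)]{yad} S. Yadlowsky, H. Namkoong, S. Basu, J. Duchi and L. Tian. Bounds on the conditional and average treatment effect with unobserved confounding factors. \emph{Ann. Statist.}, 50, 2022.
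\bibitem[Jeffrey Zhang(2025)]{zade} Jeffrey Zhang. A sensitivity analysis for the average derivative effect. arXiv:2511.06243, 2025.
\bibitem[Junzhe Zhang(2026)]{zlip} Junzhe Zhang. Sharp bounds on continuous treatment effects under unobserved confounding. arXiv:2610.33278, 2026.
\bibitem[Zhang et~al.(2024)]{zsh} Jeffrey Zhang, D. Small and S. Heng. Sensitivity analysis for matched observational studies with continuous exposures and binary outcomes. arXiv:2401.06909, 2024.
\end{thebibliography}

\appendix

\section{Proofs of Results in Section \ref{sec:id}}

Conditioning on $X=x$ is suppressed.

\subsection{Proof of Theorem \ref{thm:exact}}

\textbf{Step 1: A law gives a family.} Tilt a compatible law by $\ell_t(U)$. By \eqref{eq:compat}, $Y(t)$ has distribution $F$ under the tilted law. Let $\mathsf K(y,\cdot)$ be a regular conditional distribution of $U$ given $Y(t)=y$ under that law, and set
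\[
L_s(u)=\int\frac{\ell_s(\xi)}{\ell_t(\xi)}\,\mathsf K(Q(u),d\xi).
\]
In both models $\ell_s/\ell_t$ is bounded above and away from zero, so $L_s$ is positive and finite. Also $L_t\equiv1$. The model inequalities hold for the functions $\ell_s/\ell_t$. They are linear in each confounder argument separately, so they survive integration against $\mathsf K$. For bounded $\varphi$,
\begin{equation}\label{eq:rep}
\int_0^1\varphi(Q(u))L_s(u)\,du=\E[\ell_s(U)\varphi(Y(t))]=\E[\varphi(Y(t))\mid T=s].
\end{equation}
Taking $\varphi=1$ shows that $L$ is feasible. Integrating \eqref{eq:rep} against $\pi$ gives the law of $Y(t)$.

\textbf{Step 2: A family gives a law.} Let $L$ be feasible and put $\bar L=\int L_s\,\pi(ds)$. This is a probability density on $(0,1)$, and it is positive and finite because $L_s\le\Omega_{t,s}$. Let $U$ have density $\bar L$, and define
\[
f(s\mid u)=\frac{f(s)L_s(u)}{\bar L(u)},\qquad Y(s)=Q\Bigl(\int_0^UL_s(u)\,du\Bigm|s\Bigr).
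\]
The potential outcomes are functions of $U$, so Assumption~\ref{as:basic} holds. Since $\ell_s=L_s/\bar L$, the model inequalities hold. Given $T=s$, the variable $U$ has density $L_s$, so $\int_0^UL_s$ is uniform. This gives \eqref{eq:compat} for every $s$. Finally $Y(t)=Q(U)$. The construction is measurable in $x$ whenever $L$ is.

\textbf{Step 3: The set is an interval.} For $\alpha\in[0,1]$ put $L^\alpha=\alpha L+1-\alpha$. The range of $L_s/L_{s'}$ has $1$ in its closed convex hull, since both functions integrate to one. The ratio $L^\alpha_s/L^\alpha_{s'}$ lies between $L_s/L_{s'}$ and $1$, hence in that hull. Thus $L^\alpha$ is feasible in either model, and its value in \eqref{eq:set} moves linearly to $\bar y$ as $\alpha\downarrow0$. The same argument, with one $\alpha$ for all strata, applies to $\E[Y(t)]$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:mar}}

\textbf{Step 1: The bound.} Let $L$ be feasible. Suppose $s'$ satisfies $\Lambda_{t,s'}=z$ and $\Lambda_{s',s}=w/z$. Then $L_{s'}\le z$ and $L_s\ge(z/w)L_{s'}$. Hence
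\[
\int_u^1L_s\ge\frac zw\Bigl(1-\int_0^uL_{s'}\Bigr)\ge\frac zw(1-zu).
\]
In case (a), such an $s'$ exists for a dense set of $z\in\W_s\cap[1,w]$, by the definition of $\W_s$. In case (b), it exists for every $z\in[1,w]$, on the geodesic. Therefore $\int_0^uL_s\le H_s(u)$. Take $u=F(y)$ and use \eqref{eq:rep}.

\textbf{Step 2: Attainment.} For $0<u<1$, let $\tau(u)$ be the point of $\W_s$ nearest to $1/(2u)$, choosing the smaller one in a tie. It depends on $s$ only through its side in case (a), and not at all in case (b). We have
\[
z(1-zu)=\frac1{4u}-u\Bigl(z-\frac1{2u}\Bigr)^2,
\]
and $w\in\W_s$. So the maximum in \eqref{eq:H} is attained at $z=\min\{w,\tau(u)\}$. The function $H_s$ is a minimum of affine functions with slopes $z^2/w$. It is therefore concave and Lipschitz, and its derivative is almost everywhere
\begin{equation}\label{eq:tent}
L_s(u)=\frac{\min\{w,\tau(u)\}^2}{w}=\min\Bigl\{w,\frac{\tau(u)^2}w\Bigr\}.
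\end{equation}
Since $H_s(0)=0$ and $H_s(1)=1$, each $L_s$ integrates to one. Since $\tau\ge1$, we have $L_t\equiv1$ and $1/w\le L_s\le w$.

For fixed $\tau$, the logarithm of \eqref{eq:tent} is $1$-Lipschitz in $\log w$. This gives $L_s\le\Lambda_{s,s'}L_{s'}$ on the same side in case (a). It does so for all pairs in case (b), where $|\log w-\log w'|\le\log\Lambda_{s,s'}$. For opposite sides in case (a), $L_s/L_{s'}\le ww'=\Lambda_{s,s'}$. Thus $L$ is feasible and does not depend on $x$, and Theorem~\ref{thm:exact} gives an attaining law.

The formula for $m^\sharp$ follows from stochastic dominance. If $\W_s\supseteq[1,w]$, the maximizer is $1/(2u)$ clipped to $[1,w]$, which gives \eqref{eq:lap}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:ros}}

If $F$ is a point mass, every mean equals $\bar y$ and the claims are immediate. Assume it is not. Write $\|Q\|_1=\int_0^1|Q|$, so that $|\mu_v(w)|\le w\|Q\|_1$. The function $G$ is convex and continuous. For $c\in\R$, put
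\begin{equation}\label{eq:B}
B_c(v)=G(v)-cv+\int(c-y)_+\,dF(y)=\int_{F(c)}^v\{Q(u)-c\}\,du.
\end{equation}
Then $B_c(v)\ge0$, with equality exactly when $F(c-)\le v\le F(c)$. We will also use the identity
\begin{equation}\label{eq:diff}
\mu_{\tilde v}(w)-\mu_v(w)=\frac1{Z_{\tilde v}(w)}\int_1^w\{G(\tilde v)-G(v)-\mu_v(w)(\tilde v-v)\}\,dz.
\end{equation}

\textbf{Step 1: Nonincreasing controls are feasible.} For nonincreasing $v$,
\[
k_w(u):=\min\{w,\tau(u)\}=1+\int_1^w\1\{u<v(z)\}\,dz.
\]
Thus $\int_0^1k_w=Z_v(w)$ and $\int_0^1Qk_w=Z_v(w)\mu_v(w)$. For $w\le w'$ we have $1\le k_{w'}/k_w\le w'/w$, which gives the Rosenbaum constraint on one side. For opposite sides, with different controls, the ratio of the two unnormalized weights lies in $[1/w',w]$. This gives the constraint with $\Gamma_{s,s'}=ww'$. Hence \eqref{eq:cap} is feasible for any nonincreasing $v_\pm$, and has value $\J_+(v_+)+\J_-(v_-)$.

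From now on we fix a side and drop the sign. Let $M(\pi)$ be the minimum of $\J$ over nonincreasing $v$. It is attained, by Helly's selection theorem and dominated convergence.

\textbf{Step 2: The threshold equation.} Suppose $v$ minimizes $\J$ over all measurable controls. Let $A(z)$ be the denominator of $c(z)$ in \eqref{eq:foc}, and fix $R>1$. Put $\tilde v(z)=F(c(z))$ if $z\le R$ and $A(z)>0$, and $\tilde v(z)=v(z)$ otherwise. Apply \eqref{eq:diff} to $v+\varepsilon(\tilde v-v)$, and use
\[
G(v+\varepsilon(\tilde v-v))-G(v)\le\varepsilon\{G(\tilde v)-G(v)\}.
\]
Divide by $\varepsilon$, integrate against $\pi$, and let $\varepsilon\downarrow0$. The integrand is dominated by $R(2+w)\|Q\|_1$. By Fubini's theorem,
\[
0\le\int_1^RA(z)\{G(\tilde v)-G(v)-c(z)(\tilde v-v)\}\,dz=-\int_1^RA(z)B_{c(z)}(v(z))\,dz.
\]
Since $R$ is arbitrary, \eqref{eq:foc} follows.

\textbf{Step 3: Finitely many levels, monotonicity.} Suppose that, apart from possible mass where $\Gamma_{t,s}=1$, the measure $\pi$ on this side is carried by points $s_1,\dots,s_K$ of positive mass. Let their values $w_j=\Gamma_{t,s_j}$ satisfy $1=w_0<w_1<\dots<w_K$, and put $\Delta_j=w_j-w_{j-1}$.

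By Jensen's inequality, averaging a control over each $(w_{j-1},w_j]$ does not increase $\J$. So the minimum over all measurable controls is attained at a step function with values $(v_1,\dots,v_K)\in[0,1]^K$, and value zero beyond $w_K$. Write $Z_j$ and $\mu_j$ for its values at $w_j$. By Step 2, $F(c_j-)\le v_j\le F(c_j)$. Here $c_K=\mu_K$, and $c_{j-1}$ is a strict convex combination of $\mu_{j-1}$ and $c_j$.

Each $\mu_j$ is an average of $\bar y$, with positive weight, and of numbers $G(v_i)/v_i$. It therefore exceeds the lower endpoint of the support of $F$, and so does $c_j$. By \eqref{eq:B}, $G(v_j)<c_jv_j$. If $c_j\le\mu_j$, then
\[
Z_j\mu_j=Z_{j-1}\mu_{j-1}+\Delta_jG(v_j)<Z_{j-1}\mu_{j-1}+(Z_j-Z_{j-1})\mu_j.
\]
Hence $\mu_j<\mu_{j-1}$, and so $c_j<c_{j-1}<\mu_{j-1}$. Backward induction from $c_K=\mu_K$ gives $c_1>\dots>c_K$. Consequently
\[
v_j\le F(c_j)\le F(c_{j-1}-)\le v_{j-1}.
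\]
So $M(\pi)$ is the minimum over all measurable controls.

\textbf{Step 4: Finitely many levels, the lower bound.} Let $L$ be any feasible family. Set $k_0\equiv1$, and recursively
\[
k_j=\frac{L_{s_j}}{\inf_u\{L_{s_j}(u)/k_{j-1}(u)\}}.
\]
The function $k_{j-1}$ is proportional to $L_{s_{j-1}}$, where $s_0=t$. The Rosenbaum constraint therefore gives $k_{j-1}\le k_j\le(w_j/w_{j-1})k_{j-1}$. By induction $k_j\le w_j$, and hence
\[
a_j:=(k_j-k_{j-1})/\Delta_j\in[0,1].
\]
Put $v_j=\int_0^1a_j$. Since $Q$ is nondecreasing, $\int_0^1Qa_j\ge G(v_j)$. For the step control $v$ with these values,
\[
\int_0^1QL_{s_j}=\frac{\bar y+\sum_{i\le j}\Delta_i\int_0^1Qa_i}{1+\sum_{i\le j}\Delta_iv_i}\ge\mu_v(w_j).
\]
By Step 3, the contribution of this side to \eqref{eq:set} is at least $M(\pi)$.

\textbf{Step 5: General exposure distributions.} Let $L$ be feasible, and let $s,s'$ lie on this side or equal $t$, with $w\le w'$. Then $w/w'\le L_{s'}/L_s\le w'/w$ and $L_s\le w$. Hence
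\begin{equation}\label{eq:lip}
\Bigl|\int_0^1QL_{s'}-\int_0^1QL_s\Bigr|\le(w'-w)\|Q\|_1.
\end{equation}
Partition $[1,n)$ into intervals of length $1/n$. Move all $s$ for which $\Gamma_{t,s}$ lies in the same interval to one representative among them, and move the remaining $s$ to $t$. Call the resulting measure $\pi_n$. The value $w=\Gamma_{t,s}$ changes by at most $1/n+w\1\{w\ge n\}$, whose $\pi$-integral tends to zero.

By \eqref{eq:lip}, the value of a feasible family under $\pi_n$ converges to its value under $\pi$, uniformly over families. By Step 1, $M(\pi_n)\to M(\pi)$. Step 4 now shows that every feasible family contributes at least $M(\pi)$ on this side. Similarly, for any measurable $v$, dominated convergence and Step 3 give $\J(v)\ge M(\pi)$.

Finally, the nonincreasing controls form a compact metric space in $L^1(e^{-z}dz)$. The objective is continuous in $v$ and measurable in $x$. A function with these properties has a measurable minimizer \citep[Theorem 18.19]{ab}. Theorem~\ref{thm:exact} completes the proof. \hfill$\blacksquare$

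\subsection{Proof of Theorem \ref{thm:hard}}

We reduce from computing the independence number $\alpha$ of a graph with $n$ vertices, which is NP-hard \citep{karp}. Let $N=(Cn)^3$, where $C$ is a large absolute constant. At every exposure level, the outcome takes the values $(y_0,y_1,y_2,y_3)=(0,4,6,7)$ with probabilities proportional to
\[
(P_0,P_1,P_2,P_3)=(N^{-15},N^{-14},N^{-13},1).
\]

\textbf{Step 1: Coordinates.} By Theorem~\ref{thm:exact}, $L_s$ may be taken to be four numbers $L_{s,0},\dots,L_{s,3}$. Put $g_i(s)=\log_N(L_{s,i-1}/L_{s,i})$ for $i=1,2,3$, and write $\Gamma_{s,s'}=N^{\gamma(s,s')}$. Feasibility means that
\[
g(t)=0,\qquad\|g(s)-g(s')\|\le\gamma(s,s'),\qquad\text{where }\|z\|=\max_{i\le j}|z_i+\dots+z_j|.
\]
The mean $\mu(g)$ at a level is the average of the $y_j$ with weights
\[
(N^{g_1+g_2+g_3-15},\ N^{g_2+g_3-14},\ N^{g_3-13},\ 1).
\]
Let $e_1,e_2,e_3$ be the coordinate vectors.

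\textbf{Step 2: Anchors.} Introduce levels $K_1,K_2,K_3$ with $\gamma(t,K_i)=\gamma_i$, where $(\gamma_1,\gamma_2,\gamma_3)=(15,14,13)$. As $N\to\infty$, the numbers $\theta^i=\mu(\gamma_ie_i)$ tend to $3.5$, $5.5$ and $6.5$. For large $C$, therefore, $|y_j-\theta^i|\ge1/4$ for all $j$, and $y_j<\theta^i$ exactly when $j<i$.

If $\|g\|\le\gamma_i$, the weights can be rescaled to $P_jN^{x_j}$ with $x_j\in[0,\gamma_i]$. The point $\gamma_ie_i$ corresponds to $x_j^*=\gamma_i\1\{j<i\}$. Then
\[
\mu(g)-\theta^i=\frac{\sum_jP_j(y_j-\theta^i)(N^{x_j}-N^{x^*_j})}{\sum_jP_jN^{x_j}},
\]
and every term of the numerator is nonnegative. The denominator is at most $4N^{15}$, and $|N^{x_j}-N^{x_j^*}|\ge|x_j-x_j^*|$. It follows that
\begin{equation}\label{eq:anchor}
\|g-\gamma_ie_i\|\le32N^{30}\{\mu(g)-\theta^i\}.
\end{equation}

\textbf{Step 3: The remaining levels.} Orient the edges arbitrarily. Introduce a level $S^0$, levels $S^1_a,S^2_a,S^3_a$ for each vertex $a$, and a level $S^4_{aa'}$ for each edge $(a,a')$. Give them the base points
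\[
b(S^0)=(1,4,0),\quad b(S^1)=(0,0,11),\quad b(S^2)=(0,4,3),\quad b(S^3)=(1,3,2),\quad b(S^4)=(2,1,3).
\]
Let $\sigma(S^0)=0$ and $\sigma=1$ at the other new levels. For each new level $s$, set
\[
\gamma(s,K_i)=\gamma_i-b_i(s),\qquad\gamma(s,t)=b_1(s)+b_2(s)+b_3(s)+\sigma(s).
\]
For the pairs in the following table, set $\gamma(s,s')=\|b(s)-b(s')\|$.
\begin{center}
\begin{tabular}{llcl}\toprule
$(s,s')$ & $z=b(s)-b(s')$ & $\gamma(s,s')$ & maximal sum $\varphi(z)$\\\midrule
$(S^1_a,S^2_a)$ & $(0,-4,8)$ & 8 & $z_3$\\
$(S^2_a,S^3_a)$ & $(-1,1,1)$ & 2 & $z_2+z_3$\\
$(S^3_a,S^0)$ & $(0,-1,2)$ & 2 & $z_3$\\
$(S^3_a,S^4_{aa'})$ & $(-1,2,-1)$ & 2 & $z_2$\\
$(S^1_{a'},S^4_{aa'})$ & $(-2,-1,8)$ & 8 & $z_3$\\\bottomrule
\end{tabular}
\end{center}
In each row, all other consecutive sums of $z$ have absolute value at most $\gamma(s,s')-1$. For all remaining pairs set $\gamma=30$. This imposes nothing further, since $\|g(s)\|\le15$ at every level. Write $\delta(s)=g(s)-b(s)$. Each row of the table implies $\varphi(\delta(s))\le\varphi(\delta(s'))$.

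Let $\pi$ be proportional to $N^{40}$ at each anchor, $N$ at each $S^1_a$, and $1/N$ elsewhere. Before normalization, the objective equals an explicit constant, minus
\[
\Psi(g)=N\sum_a\{7-\mu(g(S^1_a))\}-N^{40}\sum_{i=1}^3\{\mu(g(K_i))-\theta^i\},
\]
plus an error $O(n^2/N)$. We show that $\sup\Psi=\alpha+O(1/C)$. The total weight is at most $4N^{40}$, so knowing $r^\sharp(t)$ to within $N^{-41}$ then determines $\alpha$.

\textbf{Step 4: An independent set gives a large value.} Let $I$ be independent, and put $g(K_i)=\gamma_ie_i$. For $a\in I$, put $\delta(S^1_a)=\delta(S^2_a)=e_3$ and $\delta(S^3_a)=e_2$. For $a\notin I$, and at $S^0$, put $\delta=0$. Put $\delta(S^4_{aa'})=e_2$ if $a\in I$, and $\delta(S^4_{aa'})=e_3$ otherwise.

Every row of the table has $\varphi(\delta(s))\le\varphi(\delta(s'))$, the last because $I$ is independent. Each consecutive sum changes by at most one, so the tabulated constraints hold. At each new level, $g\ge0$ has coordinate sum at most $12$. Thus $\|g\|$ equals that sum and $\|\gamma_ie_i-g\|=\gamma_i-g_i$, so the constraints with $t$ and the anchors also hold.

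For $a\in I$, the weights at $S^1_a$ are $(N^{-3},N^{-2},N^{-1},1)$, giving $N(7-\mu)=1+O(1/N)$. Hence $\Psi\ge|I|-O(n/N)$.

\textbf{Step 5: A large value gives an independent set.} Suppose $g$ is feasible and $\Psi(g)\ge0$. Then $\mu(g(K_i))-\theta^i\le7nN^{-39}$. By \eqref{eq:anchor}, $\|g(K_i)-\gamma_ie_i\|\le\eta:=N^{-2}$. The constraints with the anchors and with $t$ now give
\[
\delta_i(s)\ge-\eta,\qquad\delta_1(s)+\delta_2(s)+\delta_3(s)\le\sigma(s).
\]
In particular, $\delta_3(S^3_a)\le\delta_3(S^0)\le2\eta$. For an edge $(a,a')$, the table yields
\[
\delta_3(S^1_a)\le(\delta_2+\delta_3)(S^2_a)+\eta\le(\delta_2+\delta_3)(S^3_a)+\eta\le\delta_2(S^4_{aa'})+3\eta,
\]
and also $\delta_3(S^1_{a'})\le\delta_3(S^4_{aa'})$. Adding these gives $\delta_3(S^1_a)+\delta_3(S^1_{a'})\le1+4\eta$. So the set $\{a:\delta_3(S^1_a)>2/3\}$ is independent.

At $S^1_a$ we have $\|g\|\le12$. Hence $\delta_3\le1$ and $N(7-\mu)\le N^{\delta_3-1}+10/N$. Therefore
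\[
\Psi\le\alpha+nN^{-1/3}+10n/N=\alpha+O(1/C).
\]
All inputs have polynomially bounded numerators and denominators. \hfill$\blacksquare$

\section{Proofs of Results in Section \ref{sec:est}}

We condition on $I_3$ throughout.

\subsection{Proof of Theorem \ref{thm:rate}}

\textbf{Step 1: The remainder within a stratum.} Let
\[
\tilde\vartheta_s=\int_0^1\{1-\hat H_s(F(z))\}\,dz,\qquad\bar\chi_s=\int\hat\chi_s(y;x,t)\,dF(y).
\]
Then $|\hat\vartheta_s-\tilde\vartheta_s|\le\bar\Omega\int|\hat F-F|\le\bar\Omega e$. Moreover $\bar\chi_s=\tilde\vartheta_s-\hat\vartheta_s-R_s$, where
\[
R_s=\int_0^1\{\hat H_s(\hat F)+\hat L_s(\hat F)(F-\hat F)-\hat H_s(F)\}\,dz\ge0
\]
by concavity. When \eqref{eq:lap} applies, $\hat L_s$ is $4\bar\Omega^2$-Lipschitz, so $R_s\le2\bar\Omega^2\int(\hat F-F)^2$.

In the other case of Assumption~\ref{as:est}(iii), write $\hat H_s(u)=\hat L_s(1)u+\int\min(u,v)\,\nu(dv)$, where $\nu$ is a measure on $(0,1)$ of mass at most $\bar\Omega$. Since $\hat F(z)<v$ exactly when $z<\hat Q(v)$,
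\[
R_s=\int\nu(dv)\int_{Q(v)}^{\hat Q(v)}\{F(z)-v\}\,dz\le\tfrac12\bar\Omega\bar fe^2.
\]

\textbf{Step 2: The conditional bias.} Let $b(t)=\E[\hat Y_i\mid T_i=t,I_2]-a^\sharp(t)$. Below, $(X,T)$ is a fresh observation and $f(t)=\E f(t\mid X)$. By Theorems~\ref{thm:mar} and~\ref{thm:ros},
\[
\E[\tilde\vartheta_T(X,t)]=a^\sharp(t)+\E[\Reg(X,t)].
\]
The law of $X$ given $T=t$ has density $f(t\mid x)/f(t)$ relative to the law of $X$. Therefore
\[
b(t)=\xi(t)+\E[\Reg(X,t)]+\E[(1-\omega)(\hat\vartheta_T-\tilde\vartheta_T)(X,t)]-\E[\omega R_T(X,t)],
\]
where $\xi(t)$ is the sampling error of the average of $\hat\vartheta$ over $I_2$, and
\[
\omega=\frac{\tilde f(t)}{f(t)}\cdot\frac{f(t\mid X)}{\hat f(t\mid X)}\cdot\frac{\hat f(T\mid X)}{f(T\mid X)}.
\]
The weight $\omega$ is bounded. If $\xi'(t)$ is the sampling error of $\tilde f(t)$, then
\[
|1-\omega|\lesssim|\xi'(t)|+\E|\hat f-f|(t\mid X)+|\hat f-f|(t\mid X)+|\hat f-f|(T\mid X).
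\]
Both sampling errors have $L^2$ norm $O_P(n^{-1/2})$. The joint law of $(X,T)$ has a bounded density relative to the product law. Step 1 and the Cauchy--Schwarz inequality give
\[
\|b\|_2=O_P\bigl(n^{-1/2}+\|\Reg\|_2+\|e\|_4\|\hat f-f\|_4+\|e\|_4^2\bigr).
\]

\textbf{Step 3: The regression.} Condition also on $I_2$. The pseudo-outcomes are then independent and uniformly bounded. Let $\beta$ attain $E_J$. The function $\hat a_J-\beta^\top\phi$ is the empirical projection, onto a space of dimension at most $J$, of $a^\sharp-\beta^\top\phi+b$ plus conditionally centered noise. Its squared empirical norm thus has expectation $O(E_J^2+\|b\|_2^2+J/n)$.

By the matrix Chernoff inequality \citep{tropp}, the empirical Gram matrix dominates $\Sigma/2$ except with probability at most $J\exp\{-n\lambda_{\min}(\Sigma)/(8\sup_t\|\phi(t)\|^2)\}$, which tends to zero. On that event the squared population norm is at most twice the squared empirical norm. Markov's inequality completes the proof. \hfill$\blacksquare$

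\subsection{Proof of Proposition \ref{prop:reg}}

Fix $x,t$ and a side, and put $\epsilon^2=\int(\hat f-f)^2(s\mid x)\,\lambda(ds)$. The quantity $\mu_v(w)=\mu_v(w;G)$ is linear in $G$. If $G(0)=0$ and $G$ is $K$-Lipschitz, then $|\mu_v(w;G)|\le K$. By \eqref{eq:diff}, also
\[
|\mu_v(w;G)-\mu_{v'}(w;G)|\le2K\int_1^w|v-v'|.
\]
The plug-in function $\hat G$ is $1$-Lipschitz, $G-\hat G$ is $e$-Lipschitz, and
\[
(\J-\hat\J)(v)=\int\mu_v(\Gamma_{t,s};G-\hat G)\,\pi(ds)+\int\mu_v(\Gamma_{t,s};\hat G)\,(\pi-\hat\pi)(ds).
\]
Consequently $|\J-\hat\J|\lesssim e+\epsilon$ and $|(\J-\hat\J)(v)-(\J-\hat\J)(v')|\lesssim(e+\epsilon)D(v,v')$.

Let $v$ be the true minimizer. The regret $\rho$ on this side is at most $(\J-\hat\J)(\hat v)-(\J-\hat\J)(v)$. Hence $\rho\lesssim e+\epsilon$. Under \eqref{eq:growth} we also have $\rho\lesssim(e+\epsilon)\sqrt{\rho/\kappa}$, so $\rho\lesssim(e^2+\epsilon^2)/\kappa$. Taking norms proves the first two claims.

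For the last claim, the expectile equation and \eqref{eq:B} give, for every control $v$,
\begin{equation}\label{eq:exp}
\mu_v(w)-\theta_w=\frac1{Z_v(w)}\int_1^wB_{\theta_w}(v(z))\,dz\ge0.
\end{equation}
Also $G(v)\le v\bar y$ by convexity. So at the minimizer $v$, both $\mu_v$ and $c$ take values in $[\theta,\bar y]$. By \eqref{eq:foc}, $v=F(c)\ge F(\theta)$ wherever $c$ is defined.

Let $\tilde v=v+\delta$ be any control, and put $I(w)=\int_1^w\{c(z)-\mu_v(w)\}\delta(z)\,dz$. The definition of $c$ and Fubini's theorem give $\int(I/Z_v)\,d\pi=0$. By \eqref{eq:diff},
\[
\J(\tilde v)-\J(v)=\int\frac1{Z_{\tilde v}(w)}\Bigl\{\int_1^wB_{c(z)}(\tilde v(z))\,dz-\frac{I(w)\int_1^w\delta}{Z_v(w)}\Bigr\}\,d\pi,\qquad w=\Gamma_{t,s}.
\]
The density bound gives $B_c(\tilde v)\ge\delta^2/(2\bar f)$. The Cauchy--Schwarz inequality gives $|I(w)\int_1^w\delta|\le(\bar y-\theta)(w-1)\int_1^w\delta^2$. Finally,
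\[
\frac{w-1}{Z_v(w)}\le\frac{\bar\Omega-1}{1+(\bar\Omega-1)F(\theta)},\qquad Z_{\tilde v}(w)\le\bar\Omega.
\]
These bounds prove \eqref{eq:growth}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:gap}}

For a concave Lipschitz function $H$ with $H(0)=0$ and $H(1)=1$,
\begin{equation}\label{eq:dev}
\bar y-\int_0^1Q\,dH=\int_\R\{H(F(y))-F(y)\}\,dy.
\end{equation}

\textbf{Part (i).} In the Marginal model \eqref{eq:lap} applies. For $w>1$ we have $H_s\le h_w$, with strict inequality on $(1/(2w),1/2)$. As $F$ is continuous, it takes values in this interval on a set of positive length. Now \eqref{eq:dev} gives $m(t)<m^\sharp(t)$.

In the Rosenbaum model, suppose the two bounds agree in a stratum. On at least one side, $\Gamma_{t,T}$ has a nonzero continuous distribution. By \eqref{eq:exp}, there are then two values $1<w<w'$ such that the minimizer equals $F(\theta_w)$ almost everywhere on $(1,w)$, and $F(\theta_{w'})$ almost everywhere on $(1,w')$. Hence $F(\theta_w)=F(\theta_{w'})$. This is impossible, because $\theta_{w'}<\theta_w$ and both lie in the interior of the support, where $F$ is strictly increasing. The inequality is thus strict in every stratum.

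\textbf{Part (ii).} The first inequality follows from $1/w\le L_s\le w$. For the second, take the family \eqref{eq:tent} with $\tau(u)=\max\{1,1/(2u)\}$. Its feasibility uses only the triangle inequality. Its primitive $H$ is \eqref{eq:lap}. At $u_0=1/(1+w)$,
\[
h_w(u_0)-u_0=\frac{w-1}{w+1},\qquad H(u_0)-u_0=\frac{3w+1}{4w}\cdot\frac{w-1}{w+1}.
\]
The function $H(u)-u$ is concave, and $h_w(u)-u$ is linear on $[0,u_0]$ and on $[u_0,1]$. Both vanish at $0$ and $1$. Thus $H(u)-u\ge\frac34\{h_w(u)-u\}$ for all $u$, and \eqref{eq:dev} gives the claim.

To see that $4/3$ is optimal, take $\T=[0,\log w]$, $\Lambda_{s,s'}=e^{|s-s'|}$ and $t=0$. Let $Y$ equal $1$ and $-1$ with probability $u_0$ each, and $0$ otherwise. Let the law of $T$ concentrate at $\log w$, and then let $w\to\infty$. By \eqref{eq:dev}, the pairwise deviation tends to $1$ and the sharp deviation tends to $3/4$.

\textbf{Part (iii).} Take no covariates, and let $f(s)=C_Re^{-s/2}$ on $[0,\log R]$, with $C_R$ a normalizing constant. Then $w=\Gamma_{0,T}$ has density $C_Rw^{-3/2}$ on $[1,R]$. Let
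\[
Q(u)=\frac{2u-1}{2\sqrt{u(1-u)}},\qquad\text{so that}\quad G(v)=-\sqrt{v(1-v)}.
\]
This law is symmetric with mean zero, so it suffices to compare the lower bounds. By \eqref{eq:exp}, $\theta_w$ is the minimum of $\mu_v(w)$ over constant controls. Hence
\[
-\theta_w=\max_{0\le v\le1}\frac{(w-1)\sqrt{v(1-v)}}{1-v+wv}=\frac{w-1}{2\sqrt w},
\qquad
-r(0)=C_R\int_1^R\frac{w-1}{2w^2}\,dw\ge\frac{C_R}2(\log R-1).
\]
For any control $v$, the function $Z_v$ is nondecreasing with $Z_v'=v$. By Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{align*}
-\J_+(v)&\le C_R\int_1^R\sqrt{v(z)}\int_z^R\frac{w^{-3/2}}{Z_v(w)}\,dw\,dz
\le2C_R\int_1^R\frac{\sqrt{v(z)}}{Z_v(z)}\frac{dz}{\sqrt z}\\
&\le2C_R\Bigl(\int_1^R\frac{Z_v'}{Z_v^2}\,dz\Bigr)^{1/2}\sqrt{\log R}\le2C_R\sqrt{\log R}.
\end{align*}
Thus $-r^\sharp(0)\le2C_R\sqrt{\log R}$, which gives the stated ratio. Replacing $Q$ by $\tilde Q$ changes either bound by at most $R\|Q-\tilde Q\|_1$. Symmetric truncation of $Q$ therefore gives bounded outcomes with a ratio arbitrarily close to this one. \hfill$\blacksquare$

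\end{document}
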